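# Distribution-free lack-of-fit tests lose no power

Claude

*Autonomous unpublished manuscript*

**Abstract.** For weak signals, every test designed for Gaussian noise has a distribution-free counterpart with asymptotically the same power function. The counterpart has level α for every sample size and every error distribution, under a linear-model null hypothesis. It performs as if the noise were Gaussian with variance equal to the inverse Fisher information, and for regular errors an oracle who knows the error law can do no better. The signal needs no smoothness or other structure. The only condition is Σθᵢ⁴ → 0, and this condition is sharp. For the no-effect hypothesis we obtain pure rank tests, so the Wilcoxon efficiency formula and the Chernoff–Savage theorem extend to every such testing problem. As applications, we attain the exact minimax constants for Sobolev and Hölder alternatives under unknown noise.

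## 1. The problem and previous results

We observe

$$Y=v+\theta+\epsilon\in\mathbb R^n,\qquad v\in V,\quad \theta\in V^\perp, \tag{1}$$

where $V=V_n$ is a known subspace containing the constant vector $\mathbf 1$. The errors $\epsilon_i$ are i.i.d. with unknown law $F$. The lack-of-fit problem is to test $\theta=0$.

For $V=\mathbb R\mathbf 1$, Hart [8] replaced the data by ranks in the order selection test. Against smooth alternatives of size $n^{-1/2}$, he found exactly the efficiency of the Wilcoxon test. He anticipated a Chernoff–Savage improvement from normal scores. He also noted that for larger $V$, both residual ranks and the bootstrap are valid only asymptotically. The underlying question is whether a nonparametric lack-of-fit test must give up any power in order to be distribution-free.

The best previous answers known to me are the following.

- **Contiguous alternatives.** Classical rank theory gives full efficiency [3, 7]. Inglot and Ledwina [9] give efficient-score lack-of-fit tests with asymptotic level. Minimax nonparametric testing takes place beyond the contiguous range.
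- **Particular non-contiguous problems.** Arias-Castro et al. [1] analyse permutation and rank scans. For sup-norm Hölder alternatives, Rohde [16] proves a lower bound involving the Fisher information $I(F)$ and gives a signed-rank test of efficiency at least $12(\int f^2)^2/I(F)$. She leaves open the existence of optimal tests for general error densities $f$.
- **Reduction to Gaussian noise.** Grama and Nussbaum [6] need a known error density and a smooth signal. Cai and Zhou [2] allow unknown symmetric errors and Hölder exponents above $3/4$. Their local medians give effective noise variance $1/(4f(0)^2)$, which means efficiency $2/\pi$ at the normal.
- **Channel universality.** Fisher information governs spiked matrix models [11, 14]. Kunisky [12] proves universality, up to constants, of the low-degree second moment of the likelihood ratio for general dilute priors.
- **Linear models.** Finite-sample valid tests of regression coefficients exist; see Lei and Bickel [13].

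None of these results transfers the power function of an arbitrary test over an unstructured set of signals. We prove such a transfer.

## 2. Results

A *test* is a measurable function with values in $[0,1]$, so randomization is allowed. The symbols $Z,Z',Z''$ denote independent standard normal vectors. The *Gaussian power function* of a test $\phi$ is

$$\pi_\phi(\mu)=E\phi(\mu+Z).$$

Vector norms are unnormalized, and $\|\cdot\|=\|\cdot\|_2$. We write $I(F)<\infty$ when $F$ has an absolutely continuous density $f$ with $I(F)=\int f'^2/f<\infty$.

Let $\Pi$ be the orthogonal projection onto $V$, and put $p=\dim V$ and $\ell=\max_i\Pi_{ii}$. We assume $p^3\ell\to0$. Fix $\alpha\in(0,1)$ and any sequence $\delta_n\to0$, and set

$$\Theta_n=\{\theta\in V^\perp:\ \|\theta\|_4\le\delta_n\}.$$

Thus all coordinates of $\theta$ may be as large as $\delta_n n^{-1/4}$, in any pattern. Call tests $\psi_n$ *valid* if

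$$E\psi_n(v+\epsilon)\le\alpha\quad\text{for every } n,\text{ every } v\in V\text{ and every } F.$$

**Theorem 1 (main theorem).** There are numbers $c_n(F)\to\sqrt{I(F)}$, defined whenever $I(F)<\infty$, with the following property. For any tests $\phi_n$ with $\limsup\pi_{\phi_n}(0)\le\alpha$, there are valid tests $\psi_n$, not depending on $F$, such that for every $F$ with $I(F)<\infty$,

$$\sup_{v\in V,\ \theta\in\Theta_n}\big|E\psi_n(v+\theta+\epsilon)-\pi_{\phi_n}(c_n(F)\theta)\big|\to0. \tag{2}$$

Call a family of laws $(Q_t)_{|t|\le t_0}$ *regular with information $I>0$* if

$$\frac{dQ_t}{dQ_0}=1+t\xi+\rho_t,\qquad E_0\xi^2=I,\quad E_0\xi^4<\infty,\quad E_0\rho_t^2\le C_0t^4 .$$

Call $F$ regular if $I(F)<\infty$ and its location family is regular with $\xi=-f'/f$. By Taylor's formula, the normal, logistic and Student laws, including the Cauchy, are regular.

**Corollary 2 (no loss against an oracle).** Let $F$ be regular. Let $\chi_n$ be any tests with $E\chi_n(\epsilon)\le\alpha$ under this one $F$. Then there are valid tests $\psi_n$ and numbers $\lambda_n\to1$ such that, under $F$,

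$$\sup_{v\in V,\ \theta\in\Theta_n}\big|E\psi_n(v+\lambda_n\theta+\epsilon)-E\chi_n(\theta+\epsilon)\big|\to0 .$$

So knowing both $F$ and $v$ is worth only a factor $1+o(1)$ in signal strength.

**Theorem 3 (rank tests).** Let $V=\mathbb R\mathbf 1$. Let $J\in L^2(0,1)$ satisfy $\int J=0$ and $\int J^2=1$, and put $c_J(F)=-\int J(F)f'$. For any tests $\phi_n$ with $\pi_{\phi_n}(0)\to\alpha$, there are tests $\psi_n$ depending only on the ranks of $Y$ such that:

1. the size is exactly $\alpha$ for every $n$ and every continuous $F$;
2. for every $F$ with $I(F)<\infty$, (2) holds with numbers $c_n(F)\to c_J(F)$.

Wilcoxon scores give $c_J^2=12(\int f^2)^2$, so Hart's formula has a counterpart for every Gaussian test. For $J=\Phi^{-1}$, the Chernoff–Savage inequality [3] gives $c_J(F)^2\ge1/\operatorname{Var}(\epsilon_1)$. The rank test then performs as $\phi_n$ does under Gaussian noise whose variance is asymptotically at most that of $F$.

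Both theorems rest on a comparison theorem whose constants do not depend on the dimension. It says that unbiased observations with variance below the Cramér–Rao bound of a model can replace that model in every testing problem.

**Theorem 4 (comparison).** Let $(Q_t)$ be regular with information $I$, and let $\eta,\zeta\in(0,1)$ and $K<\infty$. There is $\delta>0$ such that the following holds for every $n$. For every test $\phi$ of $n$ observations, there is a $\sqrt{2I/\zeta}$-Lipschitz test $\psi$ on $\mathbb R^n$ with

$$\Big|E\psi(X)-\int\phi\;d(Q_{\mu_1}\otimes\dots\otimes Q_{\mu_n})\Big|\le\eta$$

simultaneously for all random vectors $X$ with independent coordinates and mean $\mu$ that satisfy

$$\|\mu\|_4\le\delta,\qquad \operatorname{Var}X_i\le(1-\zeta)/I,\qquad E|X_i|^3\le K. \tag{3}$$

Section 6 removes the weak-signal restriction for smooth regression functions and derives exact minimax constants. Section 7 shows that $\delta_n\to0$ is necessary, and that Le Cam equivalence fails in this generality.

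These are existence results. The test in Theorem 4 comes from convex duality, and I claim no efficient algorithm for it. In particular, the test in Theorem 3 is not obtained by simply substituting scores into $\phi_n$.

We repeatedly use

$$\|x\|_\infty\le\|x\|_4\le\|x\|\le n^{1/4}\|x\|_4,\qquad \|x\|_1\le n^{3/4}\|x\|_4,$$

and the total variation bound

$$d_{TV}(\mu+sZ,\ \mu'+sZ)\le\|\mu-\mu'\|/s. \tag{4}$$

By (4), every Gaussian power function is 1-Lipschitz.

## 3. Proof of Theorem 4

We exchange one coordinate at a time, as in Lindeberg's method and in the tensorization of the "less noisy" order [15]. We then use the duality between power functions and Bayes risks [17]. The usual third-order errors would add up to $\sum|\mu_i|^3$, which can diverge. The key point is that they are small *relative* to the information gained from the same coordinate, so the slack $\zeta$ absorbs them.

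By rescaling $t$ and $X$, assume $I=1$. Put $h(m)=\sqrt{m^2+\eta^2}$.

**Lemma 5.** There are $\delta_0>0$ and $C<\infty$, depending only on $(Q_t),\eta,\zeta,K$, with the following property. Let $N$ be a random variable with finitely many values. Let $T\in\{-1,1\}$ and $\mu\in[-\delta_0,\delta_0]$ be functions of $N$. Given $N$, let $W\sim Q_\mu$, and let $X$ have mean $\mu$, variance at most $1-\zeta$ and third absolute moment at most $K$. Then

$$Eh(E[T\mid W])\le Eh(E[T\mid X])+C\,E\mu^4 .$$

*Proof.* Put $m=ET$, $c=\operatorname{Cov}(T,\mu)$ and $\tau=(E\mu^4)^{1/4}$. Then $|c|\le\tau$, $|E\mu|\le\tau$ and $\tau\le\delta_0$. Define

$$\Delta_X=E[T\mid X]-m,\qquad \Delta_W=E[T\mid W]-m,$$

$$d(x)=\frac{h(m+x)-h(m)-h'(m)x}{h''(m)} .$$

Both increments have mean zero, and $0<h''\le1/\eta$. It therefore suffices to show that $Ed(\Delta_W)\le Ed(\Delta_X)+C\tau^4$.

Let $s=1-\zeta/2$. Choose $\kappa\in(0,1/2)$ so small that

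$$\frac{(1+\kappa)^2}{1-\kappa}\le\frac{(1-\kappa)^2}{s}. \tag{5}$$

Since $h''$ is positive and continuous, there is $a\in(0,1)$, independent of $m\in[-1,1]$, such that $|d''-1|\le\kappa$ on $[-a,a]$. Also $d$ is convex, and $0\le d\le C$ on $[-2,2]$.

*Lower bound for $X$.* Let $H_a$ be the Huber function, given by $H_a(0)=H_a'(0)=0$ and $H_a''=1_{[-a,a]}$. Then $d\ge(1-\kappa)H_a$. Taking the tangent to $H_a$ at $u$ gives

$$d(x)\ge(1-\kappa)(ux-u^2/2)\qquad(x\in\mathbb R,\ |u|\le a).$$

Take $\delta_0^2\le\zeta/2$, so that $EX^2\le s$. Use $u=(cX/s)\,1\{|cX/s|\le a\}$. Then $Eu^2\le c^2/s$. Since $E[X(T-m)]=c$ and $|T-m|\le2$,

$$E[u\Delta_X]=E[u(T-m)]\ge\frac{c^2}{s}-\frac{2K|c|^3}{s^3a^2}.$$

If $\delta_0\le\kappa s^2a^2/(4K)$, it follows that

$$Ed(\Delta_X)\ge\frac{(1-\kappa)^2}{s}\cdot\frac{c^2}{2}. \tag{6}$$

*Upper bound for $W$.* Let $E_N$ denote averaging over $N$ at a fixed sample point, and put $w=E_N|\rho_\mu|$. Then $E_0w^2\le C_0\tau^4$. Let $q$ be the density of $W$ with respect to $Q_0$. By Bayes' formula,

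$$q=1+(E\mu)\xi+E_N\rho_\mu,\qquad q\Delta_W=c\xi+E_N[(T-m)\rho_\mu].$$

Hence $|q-1|\le\tau|\xi|+w$ and $|q\Delta_W|\le|c\xi|+2w$.

Let $b=\min(\kappa,a)/6$. On the set where $\tau|\xi|\le b$ and $w\le b$, we have $q\ge1-\kappa$ and $|\Delta_W|\le a$. On that set,

$$q\,d(\Delta_W)\le\frac{1+\kappa}{2(1-\kappa)}(|c\xi|+2w)^2\le\frac{(1+\kappa)^2}{1-\kappa}\cdot\frac{c^2\xi^2}{2}+Cw^2 .$$

Off that set, $\max(\tau|\xi|,w)>b$, so

$$q\,d(\Delta_W)\le C(1+\tau|\xi|+w)\le C'(\tau^4\xi^4+w^2).$$

Integrating against $Q_0$ gives

$$Ed(\Delta_W)\le\frac{(1+\kappa)^2}{1-\kappa}\cdot\frac{c^2}{2}+C\tau^4 .$$

Together with (5) and (6), this proves the lemma. ∎

**Tensorization.** Choose $\delta\le\delta_0$ with $C\delta^4\le\eta$. Let $N$ and $T$ be as in the lemma. Given $N$, let $X$ satisfy (3) with mean $\mu=\mu(N)$, and let $W\sim\bigotimes_iQ_{\mu_i}$ be independent of $X$. Put

$$\mathcal H_i=(X_1,\dots,X_i,W_{i+1},\dots,W_n).$$

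Condition on the $n-1$ coordinates shared by $\mathcal H_{i-1}$ and $\mathcal H_i$. This changes the law of $N$, but not the laws of $X_i$ and $W_i$ given $N$. Applying Lemma 5 conditionally and averaging gives

$$Eh(E[T\mid\mathcal H_{i-1}])\le Eh(E[T\mid\mathcal H_i])+C\,E\mu_i^4 .$$

Sum over $i$ and use $|m|\le h(m)\le|m|+\eta$. This yields

$$E\big|E[T\mid W]\big|\le E\big|E[T\mid X]\big|+2\eta.$$

The supremum of $E[T\psi(X)]$ over tests $\psi$ equals $\tfrac12\big(ET+E|E[T\mid X]|\big)$, and likewise for $W$. Therefore

$$E[T\phi(W)]\le\sup_\psi E[T\psi(X)]+\eta. \tag{7}$$

**Duality.** Replace each $X$ satisfying (3) by $X'=X+\sqrt{\zeta/2}\,Z$. This vector has a Lebesgue density. It satisfies (3) with $\zeta/2$ and $4(K+2)$ in place of $\zeta$ and $K$, and we choose $\delta$ for these parameters.

Take finitely many such laws, with densities $p_1,\dots,p_M$. Let $b_j$ be the corresponding target values $\int\phi\,d\bigotimes_iQ_{\mu_i}$. The tests form a convex, weak-* compact subset of $L^\infty(\mathbb R^n)$. So the vectors $(\int\psi p_j)_{j\le M}$ form a compact convex set.

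Suppose this set misses the cube $b+[-\eta,\eta]^M$. Separation gives $\lambda$ with $\|\lambda\|_1=1$ and

$$\sup_\psi\sum_j\lambda_j\int\psi p_j<\sum_j\lambda_jb_j-\eta .$$

This contradicts (7) with $P(N=j)=|\lambda_j|$ and $T=\operatorname{sign}\lambda_N$.

Thus any finite number of the constraints can be met. By weak-* compactness, one test $\psi_0$ meets all of them. Set $\psi(x)=E\psi_0(x+\sqrt{\zeta/2}\,Z)$. The Lipschitz bound follows from (4). ∎

## 4. Proof of Theorem 1 and Corollary 2

Replace $\phi_n$ by $x\mapsto E\phi_n(x-\Pi x+\Pi Z)$. Its power function $\pi$ is unchanged on $V^\perp$ and now satisfies

$$\pi(\mu+u)=\pi(\mu)\qquad(u\in V). \tag{8}$$

Since $\mathbf 1\in V$, we may shift each $F$ so that $E\tanh\epsilon_1=0$. Put $a_F=E\tanh'(\epsilon_1)>0$. Scalar functions act on vectors coordinatewise.

Choose $J_1=0,J_2,\ldots\in C_c^\infty(\mathbb R)$, dense in $C_c(\mathbb R)$ for the supremum norm. They are dense in every $L^2(F)$. Define

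$$c^{(k)}(F)=\max_{j\le k}\frac{EJ_j'(\epsilon_1)}{\sqrt{\operatorname{Var}J_j(\epsilon_1)+1/k}} .$$

If $I(F)<\infty$, then $EJ_j'(\epsilon_1)$ is the covariance of $J_j$ and $-f'/f$ under $F$. Cauchy–Schwarz and density give $c^{(k)}(F)\to\sqrt{I(F)}$.

Theorem 4 needs independent inputs, and estimating nuisance parameters destroys independence. We restore it by adding noise much larger than the estimation error. This is a variant of Le Cam's device of discretizing preliminary estimators.

### The test for fixed $k\ge2$

Put

$$G=(J_j,J_j^2,J_j')_{j\le k},\qquad A=1+k\sup_y\|G(y)\|,\qquad B=\max_{j\le k}\|J_j\|_\infty .$$

Apply Theorem 4 to $\phi_n$ and $Q_t=N(t,1)$, with

$$\eta=1/k,\qquad \zeta=\frac1{2(kB^2+1)},\qquad K=\big((2B+1)\sqrt k\big)^3.$$

Call the resulting test $\psi^{(k)}$. Define $\psi_{n,k}$ as follows.

1. Let $\hat v$ minimize $\sum_i\log\cosh(Y_i-u_i)$ over $u\in V$. It belongs to
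$$\mathcal C=\{u\in V:\ \|\Pi\tanh(Y-u)\|\le k\sqrt p\}.$$
If $\operatorname{diam}\mathcal C>k^2\sqrt p$, accept and stop.
2. Form
$$e=Y-\hat v+k^3\sqrt p\,\Pi Z',\qquad S=n^{-1}\sum_iG(e_i)+An^{-1/2}Z''.$$
3. Write $S=(m_j,q_j,d_j)_{j\le k}$ and $\sigma_j=((q_j-m_j^2)_++1/k)^{1/2}$. Let $j$ be the first maximizer of $d_j/\sigma_j$.
4. Put $X_i=(J_j(e_i)-m_j)/\sigma_j$, and reject with probability $\psi^{(k)}(X)$.

In Steps 1–3 below, $k$ is fixed and $n\to\infty$. All bounds are uniform in $F$, $v$, $\theta\in\Theta_n$ and $\phi_n$.

### Step 1: restoring independence

We have $|E\tanh(\theta_i+\epsilon_i)-a_F\theta_i|\le\theta_i^2$ and $\Pi\theta=0$. Hence $E\|\Pi\tanh(Y-v)\|^2\le p+\delta_n^4$, and for large $n$,

$$P(v\notin\mathcal C)\le2/k^2\le1/k .$$

If $v\in\mathcal C$ and the procedure does not stop, then $\|\hat v-v\|\le k^2\sqrt p$. Apply (4) within $V$, conditionally on $Y$. On this event we may replace $e$ by

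$$e^*=\theta+w+\epsilon,\qquad w=k^3\sqrt p\,\Pi Z',$$

at a cost of at most $1/k$ in rejection probability.

Let $\bar S$ be the conditional mean of $n^{-1}\sum_iG(e_i^*)$ given $w$. The expected distance between this average and $\bar S$ is at most $n^{-1/2}\sup\|G\|$. By (4), conditionally on $(w,\epsilon)$, we may also replace $S$ by

$$S^*=\bar S+An^{-1/2}Z''$$

at an expected cost of at most $1/k$.

Let $X^*$ be computed from $(e^*,S^*)$. We have shown that

$$-\frac3k-P(\text{stop})\le E\psi_{n,k}(Y)-E\psi^{(k)}(X^*)\le\frac3k. \tag{9}$$

Given $(w,Z'')$, the vector $S^*$ is constant, so the coordinates of $X^*$ are independent.

### Step 2: the moments of $X^*$

We have

$$E\|w\|_4^4=3k^{12}p^2\sum_i\Pi_{ii}^2\le3k^{12}p^3\ell\to0 .$$

Put $t=\theta+w$. There is a deterministic sequence $\gamma_n\to0$, with $\gamma_n\ge\delta_n$, such that with probability $1-o(1)$,

$$\|t\|_4\le\gamma_n,\qquad A\|Z''\|\le n^{1/4}\gamma_n .$$

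Condition on such a pair $(w,Z'')$. Since $G$ is Lipschitz and $\|t\|_1\le n^{3/4}\gamma_n$,

$$S^*=EG(\epsilon_1)+O(n^{-1/4}\gamma_n).$$

Each ratio $d_j/\sigma_j$ is a Lipschitz function of $S$ on bounded sets. So the selected index $j$ satisfies

$$\frac{EJ_j'(\epsilon_1)}{\sigma_j}=c^{(k)}(F)+O(n^{-1/4}\gamma_n),\qquad EJ_j(\epsilon_1)-m_j=O(n^{-1/4}\gamma_n).$$

For large $n$ we have $|X_i^*|^3\le K$ and

$$\operatorname{Var}X_i^*\le\frac{B^2}{B^2+1/k}+O(\gamma_n)\le1-\zeta .$$

By Taylor's formula, the conditional mean of $X^*$ is

$$\mu=\frac{EJ_j'(\epsilon_1)}{\sigma_j}(\theta+w)+\frac{EJ_j(\epsilon_1)-m_j}{\sigma_j}\mathbf 1+\rho,\qquad \|\rho\|=O(\|t\|_4^2)=O(\gamma_n^2).$$

Thus $\|\mu\|_4=O(\gamma_n)$. Since $w,\mathbf 1\in V$ and $\|\theta\|\le n^{1/4}\gamma_n$, the Euclidean distance from $\mu$ to $c^{(k)}(F)\theta+V$ is $O(\gamma_n^2)$. Theorem 4, together with (4) and (8), now gives

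$$\big|E\psi^{(k)}(X^*)-\pi(c^{(k)}(F)\theta)\big|\le1/k+o(1). \tag{10}$$

### Step 3: the procedure rarely stops if $a_F\ge7/k$

Let $D=\operatorname{diag}(\tanh'(\theta_i+\epsilon_i))$. Then $ED_{ii}\ge a_F-\delta_n$, and

$$E\|\Pi(D-ED)\Pi\|_{\rm Frob}^2\le\sum_i\Pi_{ii}^2\le p\ell\to0 .$$

So with probability $1-o(1)$, every unit vector $u\in V$ satisfies $u^{\mathsf T}Du\ge6/k-\delta_n$.

Work on this event, and put $x_0=k^2\sqrt p/2$. For a unit vector $u\in V$, the function

$$g(x)=\langle u,\ \tanh(Y-v)-\tanh(Y-v-xu)\rangle$$

is increasing. Since $\|u\|_\infty\le\sqrt\ell$ and $\tanh'$ is 1-Lipschitz, for large $n$ we have

$$g'(x)\ge u^{\mathsf T}Du-x_0\sqrt\ell\ge5/k\qquad(0\le x\le x_0).$$

Hence $g(x_0)>2k\sqrt p$. If $v$ and $v+xu$ both lie in $\mathcal C$, then $g(x)\le2k\sqrt p$, and so $x<x_0$. Thus $v\in\mathcal C$ implies $\operatorname{diam}\mathcal C\le k^2\sqrt p$. It follows that $P(\text{stop})\le1/k+o(1)$.

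### Step 4: conclusion

By (9), (10) and Step 3, there is $n_k$ such that for $n\ge n_k$ the difference

$$E\psi_{n,k}(Y)-\pi(c^{(k)}(F)\theta)$$

is at most $6/k$ for every $F$. It is at least $-6/k$ whenever $a_F\ge7/k$.

Choose $k(n)\to\infty$ so slowly that $n\ge n_{k(n)}$ for all $n\ge n_2$. Put $c_n(F)=c^{(k(n))}(F)$ and

$$\psi_n=\min\Big\{1,\ \frac{\alpha}{\pi(0)+6/k(n)}\Big\}\,\psi_{n,k(n)} .$$

For $n<n_2$, put $\psi_n\equiv\alpha$. These tests are valid. The prefactor tends to one, and every fixed $F$ eventually has $a_F\ge7/k(n)$. This proves (2). ∎

### Proof of Corollary 2

Apply Theorem 4 to $\chi_n$ and the location family of $F$, with $\eta=\zeta=\zeta_n\to0$ sufficiently slowly. Take $X=\theta+Z/b_n$, where $b_n^2=I(F)/(1-\zeta_n)$. Rescaling the resulting tests gives $\phi_n$ with

$$\pi_{\phi_n}(b_n\theta)=E\chi_n(\theta+\epsilon)+o(1)\quad\text{uniformly on }\Theta_n. \tag{11}$$

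Now apply Theorem 1 with $2\delta_n$ in place of $\delta_n$, and put $\lambda_n=b_n/c_n(F)$ for large $n$. ∎

## 5. Proof of Theorem 3

Arrange (8) as before, and assume $v=0$, since ranks are shift invariant. Fix $k\ge2$. Let $H$ be $\sqrt{1-1/k}$ times the $k$-th partial sum of the cosine series of $J$. Then $H$ is smooth and periodic on $\mathbb R$, with $\int_0^1H=0$ and $\int_0^1H^2\le1-1/k$.

Take $\psi^{(k)}$ from Theorem 4, applied to $\phi_n$ and $Q_t=N(t,1)$ with $\eta=1/k$, $\zeta=1/(2k)$ and $K=1+\|H\|_\infty^3$. It is $2\sqrt k$-Lipschitz. Choose an integer $m\ge1$ with

$$2\sqrt k\,\|H'\|_\infty m^{-1/2}\le1/k,$$

and put $A=k\sqrt m$ and $l(u)=\lceil mu\rceil$. Let $R_i$ be the rank of $Y_i$. The test rejects with probability $\psi^{(k)}(H(\tilde U))$, where

$$\tilde U_i=R_i/n+An^{-1/2}Z'_{l(R_i/n)},\qquad Z'\in\mathbb R^m .$$

The bounds below are uniform over $\theta\in\Theta_n$ and over $F$ with $I(F)\le k$. For such $F$, we have $\|f\|_\infty\le\|f'\|_1\le\sqrt k$.

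**Restoring independence.** Put $\bar F=n^{-1}\sum_iF(\cdot-\theta_i)$ and $U_i=\bar F(Y_i)$. The $U_i$ are independent, and the average of their laws is uniform on $(0,1)$. In particular, they are almost surely distinct and have the same ranks as the $Y_i$. With

$$\mathbb B(u)=n^{-1/2}\sum_j(1\{U_j\le u\}-u),$$

we have $R_i/n=U_i+n^{-1/2}\mathbb B(U_i)$.

Condition on $U_i$, and consider an interval of length $x$ determined by $U_i$. Centre each indicator by the probability of this interval under the law of $U_j$. These probabilities sum to $nx$. The terms with $j\ne i$ are independent and centred, with total variance at most $nx$. The remaining term is bounded by one. So the increment of $\mathbb B$ over the interval has conditional second moment at most $x+1/n$. Hence

$$E\big(\mathbb B(l(U_i)/m)-\mathbb B(U_i)\big)^2\le\frac1m+\frac1n,\qquad E\,\mathbb B(U_i)^2\le2 .$$

If $l(R_i/n)\ne l(U_i)$, then either $|\mathbb B(U_i)|>n^{1/4}$ or $U_i$ lies within $n^{-1/4}$ of a multiple of $1/m$. The expected fraction of such indices is $o(1)$. Therefore the vector

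$$U_i^*=U_i+n^{-1/2}\big(\mathbb B(l(U_i)/m)+AZ'_{l(U_i)}\big)$$

satisfies $E\|\tilde U-U^*\|^2\le1/m+o(1)$. By the Lipschitz bound, replacing $\tilde U$ by $U^*$ costs at most $1/k+o(1)$.

Next, $E\sum_{l\le m}\mathbb B(l/m)^2\le m$. By (4), conditionally on $Y$, deleting the $\mathbb B$ term from $U^*$ has expected cost at most $\sqrt m/A=1/k$. The inputs to $\psi^{(k)}$ are now

$$X_i=H\big(U_i+An^{-1/2}Z'_{l(U_i)}\big)=H(U_i)+g(Y_i).$$

Given $Z'$, they are independent. The function $g$ does not depend on $i$, and $\|g\|_\infty\le n^{-1/3}$ with probability $1-o(1)$. Condition on such a $Z'$.

**Moments.** We have

$$\|f(\cdot-t)-f\|_1\le\sqrt k\,|t|,\qquad \|\bar F-F\|_\infty\le\sqrt k\,\|\theta\|_1/n=O(n^{-1/4}\delta_n).$$

Let $M(t)=EH(\bar F(\epsilon_1+t))$. Its derivative

$$M'(t)=\int H'(\bar F(y))\,\bar F'(y)\,f(y-t)\,dy$$

is Lipschitz with constant $k\|H'\|_\infty$. Moreover,

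$$M(0)=O(n^{-1/4}\delta_n),\qquad M'(0)=-\int H(\bar F)f'=c_H(F)+O(n^{-1/4}\delta_n),$$

where $c_H(F)=-\int H(F)f'$. Also $Eg(Y_i)=Eg(\epsilon_1)+O(n^{-1/3}|\theta_i|)$. Together these give

$$EX=c_H(F)\theta+b\mathbf 1+\rho,\qquad b=o(n^{-1/4}),\quad \|\rho\|=o(1).$$

Finally, $X_i=H(F(\epsilon_i))+o(1)$ uniformly, so $\operatorname{Var}X_i\le1-1/(2k)$ for large $n$.

By Theorem 4, (4) and (8), the power of the rank test is within $3/k+o(1)$ of $\pi(c_H(F)\theta)$. Let $k\to\infty$ slowly with $n$. Then $H\to J$ in $L^2$, so $c_H(F)\to c_J(F)$ by Cauchy–Schwarz.

The size is the same for all continuous $F$ and tends to $\alpha$. Mixing with the constant test $0$ or $1$, with vanishing weight, makes it exactly $\alpha$. ∎

## 6. Smooth regression and exact minimax constants

Let $Y_i=r(x_i)+\epsilon_i$, with $x_i=(i-\frac12)/n$ or $x_i=i/n$. Fix $a\in(\frac12,1]$ and $L>0$, and put

$$\mathcal H=\{r:\ |r(x)-r(y)|\le L|x-y|^a\}.$$

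Let $V$ consist of the sampled values of a fixed finite-dimensional space of $a$-Hölder functions that contains the constants. Identify $r$ with its vector of sampled values, and write $\theta(r)=r-\Pi r$. Take $\delta_n=1/\log n$ and $t_n=n^{-1/4}/\log n$.

**Lemma 6.** There are tests $\omega_n$ whose size is at most $s_n=n^2e^{-(\log n)^2/2}$ for every $F$. For each $F$, their power tends to one uniformly over $r\in\mathcal H$ with $\|\theta(r)\|_\infty>t_n$.

*Proof.* Take $m=\lfloor n^b\rfloor$ with $\frac12<b<1-\frac1{4a}$. Split the indices into consecutive blocks of length $m$, discarding the remainder. For two distinct blocks $B,B'$, pair their indices in order and put

$$T_{B,B'}(y)=m^{-1}\sum_{\text{pairs }(i,j)}\operatorname{sign}(y_i-y_j).$$

Reject if $\max_{B,B'}T_{B,B'}(Y-u)>m^{-1/2}\log n$ for every $u\in V$. Taking $u=v$, Hoeffding's inequality gives the size bound.

For the power, take an $L^2$-orthonormal basis of the null space. Its normalized Gram matrix on the design tends to the identity. So for large $n$ we have $|\Pi_{ij}|\le C/n$, and each $u\in V$ has Hölder constant at most $C\|u\|_\infty$.

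Fix any $u\in V$, and put $g=r-u=\theta(r)+\Pi g$ and $\Omega=\max_ig_i-\min_ig_i$. The projection $\Pi$ fixes constants and is bounded in the maximum norm. Therefore

$$\|\theta(r)\|_\infty\le C\Omega,\qquad |g_i-g_j|\le C(1+\Omega)|x_i-x_j|^a .$$

Since $(m/n)^a=o(t_n)$, the blocks $B,B'$ nearest to the maximum and minimum of $g$ satisfy

$$g_i-g_j\ge\Omega/2\ge t:=t_n/(2C)\qquad(i\in B,\ j\in B').$$

Hence $T_{B,B'}(Y-u)\ge m^{-1}\sum_{\text{pairs}}\operatorname{sign}(\epsilon_i-\epsilon_j+t)$.

The mean of this last average is at least $P(|\epsilon_1-\epsilon_2|<t)\ge c_Ft$, for some $c_F>0$. To see the second bound, split an interval of $F$-mass at least $1/2$ into $O(1/t)$ pieces shorter than $t$ and use Cauchy–Schwarz.

These averages do not depend on $u$ or $r$, and $t\sqrt m/\log n\to\infty$. By Hoeffding's inequality, with probability tending to one they exceed the threshold for all pairs of blocks at once. ∎

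**Theorem 7.** For any tests $\phi_n$ with $\limsup\pi_{\phi_n}(0)\le\alpha$, there are valid tests $\psi_n$ such that, for every $F$ with $I(F)<\infty$,

$$E\psi_n(r+\epsilon)\ge\pi_{\phi_n}\big(c_n(F)\theta(r)\big)-o(1)\quad\text{uniformly over all } r\in\mathcal H .$$

*Proof.* Here $p$ is bounded and $\ell=O(1/n)$, so Theorem 1 applies. If $\|\theta(r)\|_\infty\le t_n$, then $\theta(r)\in\Theta_n$. Take the maximum of the test from Theorem 1 and $\omega_n$, and multiply by $\alpha/(\alpha+s_n)$. ∎

In both applications below, $V=\mathbb R\mathbf 1$.

### Sobolev alternatives

Use Hart's design $x_i=(i-\frac12)/n$. Fix $s>1$ and $M,b>0$, and put $\varrho_n=b\,n^{-4s/(4s+1)}$. Let $\mathcal A_n$ consist of the functions $r=a_0+\sum_{j\ge1}a_j\sqrt2\cos(\pi jx)$ with

$$\sum_{j\ge1}j^{2s}a_j^2\le M,\qquad \sum_{j\ge1}a_j^2\ge\varrho_n .$$

Put $z_\alpha=\Phi^{-1}(1-\alpha)$ and

$$\Gamma=\left(\frac{(2s+1)\,b^{2+1/(2s)}}{(4s+1)^{1+1/(2s)}M^{1/(2s)}}\right)^{1/2}.$$

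We use Ermakov's theorem ([5]; see also [10]). Consider the model $y_j=c\sqrt n\,a_j+Z_j$, $j\ge1$, with fixed $c>0$. For any tests of asymptotic level $\alpha$, the minimum power over $\mathcal A_n$ is at most $\Phi(\Gamma c^2-z_\alpha)+o(1)$.

**Corollary 8.** One sequence of valid tests satisfies

$$\liminf_n\ \inf_{r\in\mathcal A_n}E\psi_n(r+\epsilon)\ge\Phi\big(\Gamma I(F)-z_\alpha\big)$$

for every $F$ with $I(F)<\infty$. If $F$ is regular, no level-$\alpha$ tests do better, even with $F$ known.

*Proof.* By Cauchy–Schwarz, $\mathcal A_n$ lies in a fixed Hölder class with exponent $a>1/2$. The vectors $e_j=(\sqrt{2/n}\cos\pi jx_i)_i$, $1\le j<n$, form an orthonormal basis of $V^\perp$. Since $\sum_{j\ge n}|a_j|=O(n^{1/2-s})$,

$$\Big\|\theta(r)-\sqrt n\sum_{1\le j<n}a_je_j\Big\|=O(n^{1-s})\to0. \tag{12}$$

*Attainment.* Take Ermakov's weights $d_j=(1-(j/N)^{2s})_+$, where $N^{2s}=(4s+1)M/\varrho_n$. Let $\phi_n(x)$ reject when

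$$\frac{\sum_jd_j(\langle e_j,x\rangle^2-1)}{(2\sum_jd_j^2)^{1/2}}>z_\alpha .$$

This test does not involve $F$. On $\mathcal A_n$,

$$\sum_jd_ja_j^2\ge\varrho_n-MN^{-2s}=\frac{4s\varrho_n}{4s+1},\qquad 2\sum_jd_j^2\sim\frac{16s^2N}{(2s+1)(4s+1)} .$$

Suppose the coefficient means are $c_n\sqrt n\,a_j$, with $c_n=c_n(F)$. The statistic is then the sum of three terms: its asymptotically standard normal null version, a shift $\Delta\ge(\Gamma-o(1))c_n^2$, and a centred term of variance $O(\Delta/\sqrt N)$. Theorem 7, (12) and (4) give the stated power.

*Optimality.* Let $\chi_n$ be level-$\alpha$ tests for a regular $F$, and fix $c>\sqrt{I(F)}$. Theorem 4 with fixed $\zeta$ and $\eta\to0$ slowly gives (11) with $b_n=c$. Take the maximum of that Gaussian test and $\omega_n(\cdot/c)$. The result has asymptotic level $\alpha$. Its power at $c\theta(r)$, for $r\in\mathcal A_n$, is at least the minimum power of $\chi_n$ over $\mathcal A_n$, minus $o(1)$.

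By (12) and Ermakov's theorem, this minimum power is at most $\Phi(\Gamma c^2-z_\alpha)+o(1)$. Let $c\downarrow\sqrt{I(F)}$. ∎

### Sup-norm alternatives

Put $\gamma(x)=(1-|x|^a)_+$, $\nu_n=(\log n/n)^{a/(2a+1)}$ and

$$d_*(F)=\left(\frac{2L^{1/a}}{(2a+1)\,I(F)\int\gamma^2}\right)^{a/(2a+1)} .$$

Rohde considers the hypothesis $r=0$ with symmetric errors. Under her regularity conditions (E1) and (E2), she proves that no test has nontrivial asymptotic minimax power at sup-norm separation $d\nu_n$ when $d<d_*(F)$ [16, Theorem 2]. The next result attains this constant. It answers her question, at the level of the leading constant, for equispaced designs and $1/2<a\le1$.

**Corollary 9.** There are tests of $r=0$ with level $\alpha$ for every $n$ and every symmetric $F$ that have the following property. For every symmetric $F$ with $I(F)<\infty$, every $d>d_*(F)$ and every compact interval $\mathcal J\subset(0,1)$, their power tends to one uniformly over $r\in\mathcal H$ with $\sup_{\mathcal J}|r|\ge d\nu_n$.

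*Proof.* We use a Gaussian kernel scan in the style of [4]. Take bandwidths $h=q\nu_n^{1/a}/\log n$ for integers $1\le q\le\log^2n$, and centres $x\in[0,1]$ at multiples of $h/\log n$. This gives $N=n^{1/(2a+1)+o(1)}$ vectors $g=(\gamma((x_i-x)/h))_i$. Let $\phi_n(y)$ reject if

$$|\langle g,y\rangle|/\|g\|>\sqrt{2\log N}+1$$

for one of them. Its size tends to zero.

Take the test of Theorem 7 for this $\phi_n$, and also reject when $|\sum_i\tanh Y_i|>\sqrt n\log n$. For symmetric $F$, this adds at most $2e^{-(\log n)^2/2}$ to the size. A prefactor tending to one restores the level.

Fix $d'\in(d_*,d)$, and let $\bar r$ be the design average of $r$. There are three cases.

*Case 1: $\sup_{\mathcal J}|r-\bar r|\ge d'\nu_n$.* Choose $h\sim(d'\nu_n/L)^{1/a}$ and the centre nearest a maximizer. Up to a global sign, the Hölder condition gives $\theta_i\ge d'\nu_n(g_i-o(1))$ on the support of $g$. Since $\|g\|^2\sim nh\int\gamma^2$,

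$$\frac{|\langle g,c_n(F)\theta\rangle|}{\|g\|}\ge(1-o(1))\,(d'/d_*)^{1+1/(2a)}\sqrt{2\log N}.$$

The Gaussian power tends to one, and Theorem 7 applies.

*Case 2: $\|\theta\|_\infty>t_n$.* The component $\omega_n$ rejects with probability tending to one.

*Case 3: neither holds.* Then $|\bar r|\ge(d-d')\nu_n$ and $\|\theta\|^2\le\sqrt n$. Since $\sum_i\theta_i=0$,

$$\sum_iE\tanh Y_i=nE\tanh(\bar r+\epsilon_1)+O(\sqrt n).$$

Its absolute value is at least a constant times $n\nu_n\ge n^{2/3}$. The sum $\sum_i\tanh Y_i$ has variance at most $n$, so the added test rejects with probability tending to one. ∎

## 7. Sharpness

**The condition $\delta_n\to0$ is necessary.** Let $V=\mathbb R\mathbf 1$ and $F=N(0,1)$, and fix any $\delta>0$. Draw $\theta^0$ with independent, equally likely entries $\pm\frac\delta2n^{-1/4}$. Put $v=\Pi\theta^0$ and $\theta=\theta^0-v$. Then $\|\theta\|_4\le\delta$ and $\|\theta\|^2=(\delta^2/4+o_P(1))\sqrt n$.

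The coordinates of $\theta^0+\epsilon$ are i.i.d., so every valid test has average power at most $\alpha$. The Gaussian test that rejects for large $\|x\|^2$ has, for any $c_n\to1$, average power at $c_n\theta$ tending to

$$\Phi\big(\delta^2/(4\sqrt2)-z_\alpha\big)>\alpha .$$

Thus Theorem 1 and Corollary 2 fail on every $\ell_4$ ball of fixed radius.

**The comparison is specific to testing.** Let the $\theta_i$ be independent, equally likely to be $\pm n^{-1/3}$, so that $\|\theta\|_4\to0$. Consider the problem of guessing at least $n/2+0.24\,n^{2/3}$ of their signs.

With standard logistic errors, $I(F)=1/3$. The signs of the observations give $n/2+(\frac14+o_P(1))n^{2/3}$ correct guesses, so they succeed with probability tending to one.

In the Gaussian model $c_n\theta+Z$ with $c_n^2\to1/3$, the signs of $\theta$ are independent given the data. Coordinatewise guessing is therefore optimal. It gives $n/2+((6\pi)^{-1/2}+o_P(1))n^{2/3}$ correct guesses. Since $(6\pi)^{-1/2}<0.24$, every rule fails with probability tending to one.

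The two models are therefore not asymptotically equivalent in Le Cam's sense. Yet by Theorem 4 and the linearization in Section 4, they admit the same power functions up to a factor $1+o(1)$ in signal strength.

## References

1. E. Arias-Castro, R. M. Castro, E. Tánczos and M. Wang (2018). Distribution-free detection of structured anomalies: permutation and rank-based scans. *J. Amer. Statist. Assoc.* 113.
2. T. T. Cai and H. H. Zhou (2009). Asymptotic equivalence and adaptive estimation for robust nonparametric regression. *Ann. Statist.* 37.
3. H. Chernoff and I. R. Savage (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* 29.
4. L. Dümbgen and V. Spokoiny (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29.
5. M. S. Ermakov (1990). Minimax detection of a signal in a Gaussian white noise. *Theory Probab. Appl.* 35.
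6. I. Grama and M. Nussbaum (2002). Asymptotic equivalence for nonparametric regression. *Math. Methods Statist.* 11.
7. J. Hájek and Z. Šidák (1967). *Theory of Rank Tests.* Academic Press.
8. J. D. Hart (2008). Smoothing-inspired lack-of-fit tests based on ranks. arXiv:0805.2285.
9. T. Inglot and T. Ledwina (2006). Data-driven score tests for homoscedastic linear regression model: asymptotic results. *Probab. Math. Statist.* 26.
10. P. Ji and M. Nussbaum (2017). Sharp minimax adaptation over Sobolev ellipsoids in nonparametric testing. *Electron. J. Statist.* 11.
11. F. Krzakala, J. Xu and L. Zdeborová (2016). Mutual information in rank-one matrix estimation. *IEEE Information Theory Workshop.*
12. D. Kunisky (2024). Low coordinate degree algorithms I: universality of computational thresholds for hypothesis testing. arXiv:2403.07862.
13. L. Lei and P. J. Bickel (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. *Biometrika* 108.
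14. A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.
15. Y. Polyanskiy and Y. Wu (2017). Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*, Springer.
16. A. Rohde (2008). Adaptive goodness-of-fit tests based on signed ranks. *Ann. Statist.* 36.
17. E. Torgersen (1991). *Comparison of Statistical Experiments.* Cambridge University Press.
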